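\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Weakly Coupled Sturmian Hamiltonians]{Sharp Weak Coupling Asymptotics for Sturmian Hamiltonians of Arbitrary Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine to first order in the coupling constant $\lambda$ the Hausdorff dimension of the spectrum of a Sturmian Hamiltonian, for every irrational frequency and with a relative error that is uniform in the frequency. In particular, the dimension always tends to $1$ as $\lambda\to0$. For frequencies of bounded type, and for almost every frequency, it equals $1-2\lambda/\pi^2+o(\lambda)$, while the density of states measure has dimension $1-\lambda/\pi+o(\lambda)$. We also find the exact rate at which each gap opens, again for every irrational frequency.
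\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given $\lambda>0$, an irrational $\alpha\in(0,1)$ and $\omega\in\T=\R/\Z$, the \emph{Sturmian Hamiltonian} acts on $\ell^2(\Z)$ by
\[
(H_{\lambda,\alpha,\omega}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\psi(n).
\]
Its spectrum $\Sigma=\Sigma_{\lambda,\alpha}$ does not depend on $\omega$ and is a Cantor set of measure zero \cite{BIST89}. Let $N$ be the integrated density of states and $\nu=dN$ the density of states measure. On each bounded gap, $N$ takes a value $\{m\alpha\}$ with $m\in\Z\setminus\{0\}$ \cite{BBG92}, and all these values occur \cite{BBL24}. We write $U_m$ for the closure of the gap with label $m$.

At $\lambda=0$ the spectrum is $[-2,2]$, and one would like to know how this interval breaks up. The golden mean was treated by Damanik and Gorodetski \cite{DG11,DG12}; see \cite{DGY16} for arbitrary coupling. Mei \cite{Mei14} treated all $\alpha$ with eventually periodic continued fraction; see also Girand \cite{Gir14}. She proved that $|U_m|/\lambda$ has a positive finite limit, that
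\[
1-C_1\lambda\le\dim_H\Sigma_{\lambda,\alpha}\le1-C_2\lambda
\]
with constants depending on $\alpha$, and that for small $\lambda$ the measure $\nu$ has an exact dimension, which is smaller than $\dim_H\Sigma_{\lambda,\alpha}$ and tends to $1$. Luna \cite{Lun24} then showed that $\dim_H\Sigma_{\lambda,\alpha}\to1$ for all $\alpha$ of bounded type. These weak coupling results concern a null set of frequencies, and they leave the first-order coefficients undetermined. We compute the coefficients, starting with the gaps.

\begin{theorem}\label{T:gap}
For every irrational $\alpha$ and every $m\ne0$,
\[
\lim_{\lambda\to0^+}\frac{|U_m|}{\lambda}=\frac{2|\sin\pi m\alpha|}{\pi|m|}.
\]
\end{theorem}

For the golden mean, \cite[Theorem 1.6]{DG11} gives this limit in the form $C_m/|m|$ with unspecified bounded $C_m$.

To describe the dimension, let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$. For $\lambda<1$ put
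\[
\Delta_k=\log\min\Big(\frac{q_{k+1}}{q_k},\frac1\lambda\Big),\qquad
\Lambda_n=\sum_{k=0}^{n-1}\Delta_k,\qquad
\kappa_\lambda(\alpha)=\limsup_{n\to\infty}\frac{\Lambda_n}{\log q_n}.
\]
As $\lambda$ decreases to $0$, $\kappa_\lambda(\alpha)$ increases to a limit $\kappa(\alpha)\in[0,1]$. The following is our main result.

\begin{theorem}\label{T:dim}
For every $\eps>0$ there is $\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0)$ and all irrational $\alpha$,
\[
\Big|1-\dim_H\Sigma_{\lambda,\alpha}-\frac{2}{\pi^2}\lambda\kappa_\lambda(\alpha)\Big|\le\eps\lambda\kappa_\lambda(\alpha).
\]
\end{theorem}

\begin{corollary}\label{C:dim}\quad
\begin{enumerate}
\item For every irrational $\alpha$,
\[
\dim_H\Sigma_{\lambda,\alpha}=1-\frac{2\kappa(\alpha)}{\pi^2}\lambda+o(\lambda).
\]
We have $\kappa(\alpha)=1$ for all $\alpha$ of bounded type and for almost every $\alpha$.
\item $\inf_\alpha\dim_H\Sigma_{\lambda,\alpha}=1-2\lambda/\pi^2+o(\lambda)$.
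\item If $\lambda$ is below an absolute constant, then $\dim_H\Sigma_{\lambda,\alpha}=1$ if and only if $(a_1\cdots a_n)^{1/n}\to\infty$.
\end{enumerate}
\end{corollary}

The criterion in (3) was found by Liu and Wen \cite{LW04} for $\lambda>20$. For the dimension theory of general and typical frequencies at large coupling, see \cite{LQW14,CQ25}.

The measure $\nu$ is more sensitive to the arithmetic of $\alpha$; for some Liouville frequencies it is not exact dimensional \cite{JZ22}. Let $\underline d(E)$ and $\overline d(E)$ be the lower and upper limits of $\log\nu([E-r,E+r])/\log r$ as $r\to0$. Let $\underline\kappa_\lambda$ be defined like $\kappa_\lambda$, with $\liminf$ in place of $\limsup$.

\begin{theorem}\label{T:dos}
For every $\eps>0$ there is $\lambda_0>0$ such that, if $\lambda\in(0,\lambda_0)$ and $\sum_k a_k/k^2<\infty$, then for $\nu$-almost every $E$,
\[
\Big|1-\underline d(E)-\frac{\lambda\kappa_\lambda(\alpha)}{\pi}\Big|\le\eps\lambda\kappa_\lambda(\alpha),\qquad
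\Big|1-\overline d(E)-\frac{\lambda\underline\kappa_\lambda(\alpha)}{\pi}\Big|\le\eps\lambda\underline\kappa_\lambda(\alpha).
\]
\end{theorem}

\begin{corollary}\label{C:dos}
For all $\alpha$ of bounded type and for almost every $\alpha$, both local dimensions of $\nu$ equal $1-\lambda/\pi+o(\lambda)$ almost everywhere. They are therefore smaller than $\dim_H\Sigma_{\lambda,\alpha}$ by $(\pi-2)\lambda/\pi^2+o(\lambda)$.
\end{corollary}

First-order expansions of this kind have a history in physics. Sire and Mosseri \cite{SM89} obtained gap widths and the scaling of the total bandwidth of quasiperiodic chains by non-rigorous perturbation theory, and R\"udinger and Pi\'echon \cite{RP98} studied the multifractal spectrum of the Fibonacci chain at weak modulation. The constants above are the ones such calculations suggest. What we add is a proof, the dependence on $\alpha$, and the uniformity. We do not extend the smoothness of the gap edges or the exact dimensionality in \cite{Mei14} to other frequencies.

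The proofs use no hyperbolic dynamics. Section~\ref{S:back} fixes notation. In Section~\ref{S:heights} we combine the Fricke--Vogt invariant with rotation numbers to estimate the maximum of the Lyapunov exponent on each gap, uniformly in $m$ and $\alpha$. Section~\ref{S:lengths} converts these heights into lengths by potential theory, and Theorem~\ref{T:gap} follows in Section~\ref{S:gap}. Section~\ref{S:count} sums the lengths over a range of labels. Theorems~\ref{T:dim} and~\ref{T:dos} are proved in Sections~\ref{S:dim} and~\ref{S:dos}.

\section{Background on Continued Fractions and the Spectrum}\label{S:back}

The constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ are positive and absolute, unless we say otherwise. We always take $\lambda$ and $\delta$ below suitable absolute constants. The distance from $x$ to $\Z$ is $\|x\|$.

\subsection{Continued Fractions}
Set $(q_{-1},p_{-1})=(0,1)$, $(q_0,p_0)=(1,0)$ and $\eta_k=|q_k\alpha-p_k|$. For $k\ge0$,
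\begin{equation}\label{E:cf}
\frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}},\qquad
\eta_{k+1}(q_k,p_k)+\eta_k(q_{k+1},p_{k+1})=(1,\alpha).
\end{equation}
Also $q_{k+2}\ge2q_k$, so that $n-k\le C(1+\Lambda_n-\Lambda_k)$ for $n\ge k$. If $k\ge1$ and $m$ runs through $q_k$ consecutive integers, the points $m\alpha$ cut $\T$ into arcs of lengths $\eta_{k-1}$ and $\eta_{k-1}+\eta_k$, and any arc $X$ contains $q_k|X|+O(1)$ of these points.

\subsection{The Lyapunov Exponent and the Cells}
The function $N$ is continuous, $\nu$ has support $\Sigma$, and the Lyapunov exponent satisfies the Thouless formula $L(z)=\int\log|E-z|\,d\nu(E)$; see \cite{DF22}. The zero set of $L$ is $\Sigma$ \cite{BIST89}. Being nonnegative, upper semicontinuous and harmonic off $\Sigma$, the function $L$ is thus continuous on $\C$. Define the \emph{height} of the gap $U_m$ by
\[
h_m=\max_{U_m}L.
\]

For $k\ge1$ let $S_k=\{m\in\Z:-q_k/2<m\le q_k/2\}$ and $T_k=S_{k+1}\setminus S_k$. Remove the gaps with labels in $S_k\setminus\{0\}$ from the convex hull of $\Sigma$. There remain $q_k$ closed intervals, the \emph{cells of order $k$}, and each of them satisfies
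\[
\frac1{2q_k}\le\nu(J)\le\frac2{q_k}.
\]

\section{Trace Identities and the Heights of the Gaps}\label{S:heights}

\subsection{Transfer Matrices}
We work in the universal cover of $\SL(2,\R)$, which acts on the line $\R$ of angles. Let $\theta(g)$ be the translation number of $g$, and let $R_\theta$ be the rotation by $\theta$. The function $\theta$ is conjugation invariant and homogeneous, and it satisfies
\begin{equation}\label{E:defect}
|\theta(gh)-\theta(g)-\theta(h)|\le\pi;
\end{equation}
see \cite[Chapter 2]{Cal09}. If $\theta(g)\notin\pi\Z$, then $g$ is conjugate to $R_{\theta(g)}$. Otherwise $|\tr g|\ge2$ and $\tr g$ has the sign of $\cos\theta(g)$. Let $\iota(g)$ be an integer nearest to $\theta(g)/\pi$.

Let $B_x$ be the lift of $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ that has fixed points. For $E\in\R$ put
\[
M_{-1}=B_\lambda,\qquad M_0=B_{-E}R_{\pi/2},\qquad M_{k+1}=M_{k-1}M_k^{a_{k+1}},\qquad \theta_k=\theta(M_k).
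\]
For $k\ge1$, $M_k$ lifts the transfer matrix for $(-1)^n\psi(n)$ across the sites $1,\dots,q_k$ at $\omega=0$ \cite{BIST89}. By Floquet theory, $\theta_k/(\pi q_k)$ is the integrated density of states of the corresponding periodic operator. Together with \cite{DL99}, this gives, for every $E$,
\[
\pi N(E)=\lim_{j\to\infty}\frac{\theta_j}{q_j},\qquad L(E)=\lim_{j\to\infty}\frac{\log\|M_j\|}{q_j}.
\]

Call $(X,Y)$ a \emph{$\lambda$-pair} if $\tr(XYX^{-1}Y^{-1})=2+\lambda^2$. Equivalently, the half-traces $x,y,z$ of $X,Y,YX$ satisfy the Fricke--Vogt relation
\begin{equation}\label{E:fricke}
x^2+y^2+z^2-2xyz-1=\lambda^2/4.
\end{equation}
This property holds for $(M_0,M_{-1})$, and it is preserved by interchanging $X$ and $Y$, inverting one of them, or replacing $Y$ by $YX$.

Let $W=M_{k-1}M_k^i$ with $k\ge0$ and $0\le i\le a_{k+1}$. We call $(M_k,W)$ and $(W,M_k)$ \emph{admissible}; they are $\lambda$-pairs. Put $\eta(M_k)=\eta_k$ and $\eta(W)=\eta_{k-1}-i\eta_k$. If $(X,Y)$ is admissible and $j$ is large, then $M_j$ is a word in $X$ and $Y$. Solving for $(q_j,p_j)$ in the corresponding basis of $\Z^2$ shows that $Y$ occurs $(\eta(X)+o(1))q_j$ times and $X$ occurs $(\eta(Y)+o(1))q_j$ times.

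\begin{lemma}\label{L:frame}
Let $(X,Y)$ be a $\lambda$-pair with $\theta=\theta(X)\notin\pi\Z$, and let
\[
\rho=\arsinh\frac{\lambda}{2|\sin\theta|}.
\]
After a conjugation, $X=R_\theta$ and $Y=R_\psi P$, where $P$ is positive definite with eigenvalues $e^{\pm\rho}$ and moves each angle by at most $\rho$. Hence $|\theta(YX)-\theta(X)-\theta(Y)|\le2\rho$. If the pair is admissible, then
\[
L(E)\le\eta(X)\rho,\qquad|\pi N(E)-\eta(Y)\theta-\eta(X)\psi|\le\eta(X)\rho.
\]
\end{lemma}

\begin{proof}
Conjugate $X$ to $R_\theta$ and take the polar decomposition $Y=R_\psi P$. Here $P=\cosh\rho'+S\sinh\rho'$ for a reflection $S$ and some $\rho'\ge0$. The commutator has trace
\[
\tr(R_\theta PR_{-\theta}P^{-1})=2+4\sin^2\theta\sinh^2\rho',
\]
so $\rho'=\rho$. The flow $e^{tS}$ has angular speed at most $1$, so $P$ moves angles by at most $\rho$. A word with $n_X$ letters $X$ and $n_Y$ letters $Y$ therefore has norm at most $e^{n_Y\rho}$ and translation number within $n_Y\rho$ of $n_X\theta+n_Y\psi$. Apply this to $Y$, $YX$ and $M_j$.
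\end{proof}

\begin{lemma}\label{L:add}
Every $\lambda$-pair satisfies $|\theta(YX)-\theta(X)-\theta(Y)|\le C\sqrt\lambda$.
\end{lemma}

\begin{proof}
If $|\sin\theta(\cdot)|\ge\sqrt\lambda$ for $X$, $Y$ or $YX$, apply Lemma~\ref{L:frame} to $(X,Y)$, $(Y,X)$ or $(YX,X^{-1})$, respectively. Otherwise the three translation numbers are $O(\sqrt\lambda)$-close to $\pi\Z$, and $x^2,y^2,z^2\ge1-\lambda$. By \eqref{E:fricke}, $xyz>0$, so $\iota(YX)-\iota(X)-\iota(Y)$ is even. By \eqref{E:defect} it has modulus at most $1+O(\sqrt\lambda)$, so it vanishes.
\end{proof}

\begin{lemma}\label{L:loc}
Let $b_k=\min(q_k/q_{k+1},\sqrt\lambda)$ and $D_k=q_k\theta_{k+1}-q_{k+1}\theta_k$. For $k\ge0$ and $E\in\R$,
\[
|D_k|\le Cb_kq_{k+1},\qquad|\theta_k-\pi q_kN(E)|\le Cb_k.
\]
\end{lemma}

\begin{proof}
Let $\epsilon_k=\theta_{k+1}-a_{k+1}\theta_k-\theta_{k-1}$. By \eqref{E:defect}, $|\epsilon_k|\le\pi$, and by Lemma~\ref{L:add}, $|\epsilon_k|\le Ca_{k+1}\sqrt\lambda$. Since $D_{-1}=0$ and $D_k=-D_{k-1}+q_k\epsilon_k$, we get $|D_k|\le C\min(q_k,\sqrt\lambda\,q_{k+1})$. Now sum the identity $\theta_{i+1}/q_{i+1}-\theta_i/q_i=D_i/(q_iq_{i+1})$ over $i\ge k$.
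\end{proof}

\subsection{The Heights}

\begin{proposition}\label{P:height}
Let $m\ne0$, $k\ge1$ and $n\ge0$.
\begin{enumerate}
\item If $|m|\ge q_k/2$, then $h_m\le2\lambda/q_k$. Thus $L\le2\lambda/q_k$ on every cell of order $k$.
\item There is an absolute $C_0$ such that, if $C_0q_k\le|m|\le q_{k+1}/2$, then
\[
h_m\le\eta_k\arsinh\frac{\lambda}{2|m|\eta_k}.
\]
Together with (1), this gives $h_m\le C\lambda/|m|$ for all $m$.
\item If $s=|m|\eta_n$ satisfies $s\le\delta$ and $\max(\lambda,b_n)\le\delta s$, then
\[
h_m=(1+O(\delta))\frac{\lambda}{2\pi|m|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E\in U_m$, and consider all $W=M_{j-1}M_j^i$ with $j\ge k$ and $0\le i\le a_{j+1}$. Suppose that each has $\dist(\theta(W),\pi\Z)<1/2$. By Lemma~\ref{L:add}, the integers $\iota_j=\iota(M_j)$ then obey $\iota_{j+1}=a_{j+1}\iota_j+\iota_{j-1}$ for $j\ge k$. So there are integers $m',l$ with $\iota_j=m'p_j+lq_j$ for $j\ge k-1$. Then $N(E)=m'\alpha+l$, whence $m'=m$ and
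\[
\pi|m|=\pi|q_k\iota_{k-1}-q_{k-1}\iota_k|\le|D_{k-1}|+q_k\le(1+C\sqrt\lambda)q_k.
\]
This contradicts $|m|\ge q_k/2$. Hence some $W$ has $|\sin\theta(W)|\ge\sin\frac12$. Since $\eta(W)\le\eta_{k-1}<1/q_k$, Lemma~\ref{L:frame} gives $L(E)\le2\lambda/q_k$.

(2) On $U_m$ we have $\|q_kN\|=|m|\eta_k$. By Lemma~\ref{L:loc},
\[
|\sin\theta_k|\ge2|m|\eta_k-Cq_k/q_{k+1}\ge|m|\eta_k
\]
if $C_0$ is large. Apply Lemma~\ref{L:frame} with $X=M_k$.

(3) Write $\{m\alpha\}=m\alpha+l$, and put $\iota_j=mp_j+lq_j$. Since $\|m\alpha\|\ge\|q_nm\alpha\|/q_n=s/q_n$, the set
\[
I=\{E:|N(E)-\{m\alpha\}|\le\delta s/q_n\}
\]
is a compact interval containing $U_m$. On $I$, Lemma~\ref{L:loc} shows that $\theta'=\theta_n-\pi\iota_n$ has modulus $(1+O(\delta))\pi s$. Apply Lemma~\ref{L:frame} to $(X,Y)=(M_n,M_{n+1})$, with a conjugation that is continuous on $I$. We obtain $\rho=(1+O(\delta))\lambda/(2\pi s)$, and $L\le\eta_n\rho$ is the desired upper bound.

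For the lower bound, let $\Psi=\eta_{n+1}\theta_n+\eta_n\psi$. Whichever term attains the minimum in $b_n$, the hypotheses imply $\lambda q_n/q_{n+1}\le\delta^2s^2$. Therefore
\[
|\pi N-\Psi|\le\eta_n\rho\le\delta^2s/q_n\quad\text{on }I,
\]
and $\Psi-\pi\{m\alpha\}$ changes sign on $I$. Fix $E\in I$ where it vanishes. By \eqref{E:cf}, the number $\psi'=\psi-\pi\iota_{n+1}$ satisfies $\eta_{n+1}\theta'+\eta_n\psi'=0$.

Read from right to left, $M_j$ is a prefix of a Sturmian word in $X$ and $Y$ whose letter frequencies are in the ratio $\eta_{n+1}:\eta_n$. Sturmian words are balanced \cite[Chapter 6]{Fog02}. So a prefix with $n_X$ letters $X$ and $n_Y$ letters $Y$ has $|n_X\eta_n-n_Y\eta_{n+1}|\le2\eta_n$, and hence
\[
|n_X\theta'+n_Y\psi'|\le2|\theta'|\le7s.
\]
Moving all rotations to the left, we find
\[
M_j=R_{n_X\theta_n+n_Y\psi}\,P_{n_Y}\cdots P_1,
\]
where $n_X,n_Y$ now count the letters of $M_j$. Each $P_i$ is a rotated copy of $P$ whose expanding direction is within $7s$ of that of $P$. Every $P_i$ thus maps the cone of half-angle $7s$ about the latter direction into itself. For a unit vector $v$ in this cone, convexity of the exponential gives
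\[
|P_iv|^2\ge\cosh2\rho+\cos(28s)\sinh2\rho\ge e^{2\rho\cos28s}.
\]
The invariance of the cone yields $\pi N(E)=\Psi(E)$, so $E\in U_m$. The expansion yields $L(E)\ge\eta_n\rho\cos28s$, as required.
\end{proof}

\section{From Heights to Lengths}\label{S:lengths}

The function $\Theta(z)=i\int\log(E-z)\,d\nu(E)$ is holomorphic in the upper half-plane and continuous up to $\R$. It has $\Im\Theta=L$, and $\Re\Theta=\pi N$ on $\R$. By Poisson's formula,
\begin{equation}\label{E:poisson}
\gamma(E,t):=\frac{L(E+it)}t=\frac1\pi\int_\R\frac{L(E')\,dE'}{(E'-E)^2+t^2},
\end{equation}
which decreases in $t$. By the Thouless formula, $L(E+it)$ increases strictly in $t$, and
\begin{equation}\label{E:mass}
L(E+it)\ge\frac12\int\log\Big(1+\frac{t^2}{(E'-E)^2}\Big)d\nu(E')\ge\frac13\nu([E-t,E+t]).
\end{equation}
For $y>L(E)$ we write $\Gamma(E,y)=y/t$, where $t$ is determined by $L(E+it)=y$. Then $\Gamma$ decreases in $y$.

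\begin{lemma}\label{L:two}
If $I$ is a compact interval, $E\in I$ and $0<t\le|I|$, then
\[
\gamma(E,t)\ge\frac{\nu(I)}{3|I|},\qquad L(E+i|I|)\le C\big(\nu(I)+\max_IL\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{E:mass} and monotonicity. For the second, let $r=\pi\nu(I)+\max_IL$. The function $u=-\Im\,(\Theta-\pi N(E)+ir)^{-1}$ is positive, bounded and harmonic, and $u\ge1/(5r)$ on $I$. Hence $u(E+i|I|)\ge1/(20r)$. On the other hand, $u\le1/L$.
\end{proof}

Apply the first bound to a cell $J$ of order $k$ and the second to an interval $I\subset J$. This gives
\begin{equation}\label{E:sub}
|I|\le Cq_k|J|\big(\nu(I)+\max_IL\big).
\end{equation}
We may also use the convex hull of $\Sigma$ in place of $J$. By Proposition~\ref{P:height}(1), cells $J'\subset J$ of orders $n\ge k$ therefore satisfy
\begin{equation}\label{E:cell}
|J'|\le C\frac{q_k}{q_n}|J|,\qquad|J'|\le\frac C{q_n}.
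\end{equation}

\begin{lemma}\label{L:scale}
Let $0<y\le y_0$, and suppose that $L\le\delta y$ on the set where $|N-N(E)|\le3y_0/\delta$. Then $\Gamma(E,y)=(1+O(\delta))\Gamma(E,y_0)$.
\end{lemma}

\begin{proof}
Let $t\le t_0$ correspond to $y\le y_0$, and let $R=t_0/\delta$. By \eqref{E:mass},
\[
\nu([E-R,E+R])\le3L(E+iR)\le3y_0/\delta,
\]
so $L\le\delta y$ on $[E-R,E+R]$. Splitting \eqref{E:poisson} at $|E'-E|=R$ gives $y\le\delta y+t(1+\delta^2)\Gamma(E,y_0)$. The opposite inequality is monotonicity.
\end{proof}

\begin{lemma}\label{L:length}
Let $E$ be the midpoint of $U_m$. Suppose that $h_m\le\delta y$, and that $L\le\delta h_m$ at all points outside $U_m$ where $|N-N(E)|\le3y/\delta$. Then
\[
|U_m|=(1+O(\delta))\frac{2h_m}{\Gamma(E,y)}.
\]
\end{lemma}

\begin{proof}
Write $|U_m|=2u$, $h=h_m$, $\Gamma=\Gamma(E,y)=y/t$ and $R=t/\delta$. By Lemma~\ref{L:two}, $L(E+2iu)\le Ch<y$. So $2u<t$ and $y/t\le Ch/u$, which gives $u\le C\delta t$. As in the previous proof, $L(E+v)\le\delta h$ for $u\le|v|\le R$. By \eqref{E:poisson},
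\[
g:=\frac1\pi\int_{|v|>R}\frac{L(E+v)}{v^2}\,dv=(1+O(\delta^2))\big(\Gamma+O(h/t)\big)=(1+O(\delta))\Gamma.
\]
The function $L$ is harmonic in the plane slit along $\{E+v:v\in\R,\ |v|\ge u\}$, and it grows logarithmically. Poisson's formula for this domain reads
\[
L(E+x)=\frac1\pi\int_{|v|>u}\frac{\sqrt{u^2-x^2}}{|v-x|\sqrt{v^2-u^2}}\,L(E+v)\,dv,\qquad-u<x<u,
\]
and its kernel is a probability density. The range $|v|\le R$ contributes at most $\delta h$, and the rest contributes $(1+O(\delta))g\sqrt{u^2-x^2}$. Maximizing over $x$ gives $h=(1+O(\delta))ug$.
\end{proof}

\begin{lemma}\label{L:flat}
For each $\delta>0$ there is $\sigma>0$, depending only on $\delta$, with the following property. Let $I$ be an interval, $E\in I$ and $y=L(E+i|I|)$. If $L\le\sigma y$ on $[E-|I|/\sigma,E+|I|/\sigma]$, then $|\pi\nu(I)-y|\le\delta y$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\sigma\to0$ and rescale them to $L_n(z)=L(E+|I|z)/y$, with correspondingly rescaled measures $\nu_n$. The $L_n$ are positive and harmonic in the upper half-plane, $L_n(i)=1$, and their boundary values tend to $0$ locally uniformly. By the Herglotz representation, $L_n(z)\to\Im z$ locally uniformly, and so $\partial_tL_n(x+it)\to1$. By the Thouless formula, $\partial_tL_n$ is the Poisson integral of $\pi\nu_n$. Thus $\pi\nu_n$ tends vaguely to Lebesgue measure, and $\pi\nu(I)/y\to1$, a contradiction.
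\end{proof}

\section{Linear Gap Opening}\label{S:gap}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
Fix $\alpha$, $m$ and $\delta$, and choose $n$ with $|m|\eta_n\le\delta$. For all sufficiently small $\lambda$, Proposition~\ref{P:height}(3) gives $h_m=(1+O(\delta))\lambda/(2\pi|m|)$. Since $|m|<2\delta q_{n+1}$, the gap $U_m$ is adjacent to two cells of order $n+1$. On these cells,
\begin{equation}\label{E:adj}
L\le2\lambda/q_{n+1}\le40\delta h_m.
\end{equation}
Fix $0<y\le\delta/(8q_{n+1})$. For small $\lambda$, Lemma~\ref{L:length} applies with $40\delta$ in place of $\delta$, and
\[
\frac{|U_m|}\lambda=\frac{1+O(\delta)}{\pi|m|\,\Gamma(E,y)}.
\]
As $\lambda\to0$, $N$ converges to the free integrated density of states $\frac1\pi\arccos(-E/2)$. So the midpoint $E$ tends to $E_0=-2\cos(\pi\{m\alpha\})$, and $\Gamma(E,y)$ tends to its free counterpart at $(E_0,y)$. As $y\to0$, the latter tends to $(4-E_0^2)^{-1/2}=1/(2|\sin\pi m\alpha|)$. Finally let $\delta\to0$.
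\end{proof}

\section{The Total Size of the Gaps in a Cell}\label{S:count}

We begin with a rough bound, which explains the cutoff $1/\lambda$ in $\Delta_k$.

\begin{lemma}\label{L:rough}
Let $J$ be a cell of order $k$, and let $q_k/2\le M\le M'\le q_{k+1}/2$. Summing over $m\in T_k$ with $M\le|m|\le M'$ and $U_m\subset J$, we have
\[
\sum\Big(\frac{h_m}{\nu(J)}+\frac{|U_m|}{|J|}\Big)\le C\lambda\Big(1+\log^+\frac{M'}{\max(M,\lambda q_{k+1})}\Big)\le C\lambda(1+\Delta_k).
\]
\end{lemma}

\begin{proof}
By \eqref{E:sub}, $|U_m|/|J|\le Cq_kh_m$, so it suffices to bound $q_k\sum h_m$. Among any $q_k$ consecutive labels, only $O(1)$ have $U_m\subset J$. Use Proposition~\ref{P:height}(1) for $|m|<C_0q_k$, and Proposition~\ref{P:height}(2) for the other labels. This gives
\[
q_k\sum h_m\le C\lambda+C\int_{M\eta_k}^{M'\eta_k}\arsinh\frac\lambda{2s}\,ds.
\]
The integral over $(0,\lambda)$ is $O(\lambda)$, and for $s\ge\lambda$ the integrand is at most $\lambda/(2s)$.
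\end{proof}

\begin{proposition}\label{P:block}
For every $\eps>0$ there is $\lambda_0>0$ such that the following holds for all $\lambda<\lambda_0$ and all $\alpha$. Let $1\le k_1<k_2$ be such that $\Lambda=\Lambda_{k_2}-\Lambda_{k_1}$ lies in $[\lambda^{-1/2},2\lambda^{-1/2}]$, and let $J$ be a cell of order $k_1$. Summing over $m\in S_{k_2}$ with $U_m\subset J$, we have
\[
\Big|\sum\frac{|U_m|}{|J|}-\frac{2\lambda\Lambda}{\pi^2}\Big|\le\eps\frac{2\lambda\Lambda}{\pi^2},\qquad
\Big|\sum\frac{h_m}{\nu(J)}-\frac{\lambda\Lambda}{\pi}\Big|\le\eps\frac{\lambda\Lambda}{\pi}.
\]
\end{proposition}

\begin{proof}
We prove both estimates with error $O(\delta\lambda\Lambda)$. Given $\delta$, take $\sigma$ from Lemma~\ref{L:flat}. Then choose $\xi$, $\beta$ and $\lambda_0$, in this order, each sufficiently small in terms of the preceding parameters. None of them depends on $\alpha$. Sums over $k$ run over $k_1\le k<k_2$; note that $k_2-k_1\le C\Lambda$.

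\smallskip
\emph{Step 1. Regular labels.}
Call an index $n$ \emph{large} if $q_{n+1}/q_n\ge\lambda^{-1/5}$. For large $n$ put
\[
Z_n=\big(\delta q_n,\ \max(2q_n/\delta,\,2\lambda^{1-\delta}q_{n+1})\big).
\]
Call $m$ \emph{regular} if $|m|$ lies in no $Z_n$.

Let $m\in T_k$ be regular, and let $n=n(m)$ be the least index with $s=|m|\eta_n\le\delta$. Then $n\ge k$ and $|m|>\delta q_n$. If $n$ is not large, then $s\ge\delta\lambda^{1/5}/2$. If $n$ is large, then $|m|$ lies to the right of $Z_n$. In both cases $s\ge\lambda^{1-\delta}$ and $b_n\le\delta s$. By Proposition~\ref{P:height}(3),
\begin{equation}\label{E:reg}
h_m=(1+O(\delta))\frac\lambda{2\pi|m|},\qquad\lambda^{1-\delta}q_{n+1}\le|m|<2\delta q_{n+1}.
\end{equation}

Each $Z_n$ meets $[q_k/2,q_{k+1}/2]$ in an initial or a final segment, if at all. Removing these segments leaves a possibly empty subinterval of
\[
A_k=[\max(q_k,\lambda q_{k+1})/2,\ q_{k+1}/2].
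\]
Let $r_k$ be its logarithmic length; that of $A_k$ is $\Delta_k$. If something was removed, put $e_k=1+\Delta_k-r_k$. Otherwise $r_k=\Delta_k$, and we put $e_k=0$. By Lemma~\ref{L:rough}, the irregular labels in $T_k$ contribute $O(\lambda e_k)$ to each of our two sums.

A given $Z_n$ meets $[q_k/2,q_{k+1}/2]$ only if $|k-n|\le C\log(1/\delta)$. Its intersection with $\bigcup_kA_k$ has logarithmic length at most $\delta\log(1/\lambda)+C\log(1/\delta)$. It therefore adds at most $C\delta\log(1/\lambda)\le C\delta\Delta_n$ to $\sum e_k$. Only $O(\log(1/\delta))$ indices $n$ outside $[k_1,k_2)$ are involved, and $\Lambda\ge\lambda^{-1/2}$. Hence
\begin{equation}\label{E:ek}
\sum e_k\le C\delta\Lambda.
\end{equation}

\smallskip
\emph{Step 2. Equidistribution.}
There are $O(\log(1/\beta))$ indices $k$ with $q_k<\beta^{-2}q_{k_1}$, and each has $\Delta_k\le\log(1/\lambda)$. By Lemma~\ref{L:rough} they contribute $O(\delta\lambda\Lambda)$, and we omit them from now on.

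For any other $k$, let $k^\circ$ be the least index with $q_{k^\circ}\ge\beta q_k$. Let $k^*$ be the greatest index with $q_{k^*}\le\beta q_{k^\circ}$. Then
\[
k_1\le k^*<k^\circ\le k,\qquad q_{k^*+1}>\beta^2q_k.
\]
Put $w_k=q_{k^\circ}/q_k$. If $k^\circ=i$, then $k\ge i$ and $q_k>q_{i-1}/\beta$. So the $w_k$ with $k^\circ=i$ add up to at most
\[
C\min\Big(1,\frac{\beta q_i}{q_{i-1}}\Big)\le C\sqrt\beta+\frac{C\Delta_{i-1}}{\log(1/\beta)}.
\]
For small $\beta$ it follows that
\begin{equation}\label{E:wk}
\sum w_k\le\delta\Lambda.
\end{equation}

Let $X\subset[0,1]$ be an interval with $|X|\ge1/(\delta q_{k^\circ})$. Split the regular labels in $T_k$ of either sign into runs of $q_{k^\circ}$ consecutive integers. A full run has $(1+O(\delta))q_{k^\circ}|X|$ points $\{m\alpha\}$ in $X$. The weight $1/|m|$ is monotone and at most $2/q_k$, so comparison with an integral gives
\begin{equation}\label{E:equi}
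\sum_{\substack{m\in T_k\text{ regular}\\ \{m\alpha\}\in X}}\frac1{|m|}=2|X|\big(r_k+O(\delta\Delta_k+w_k)\big).
\end{equation}
Taking $X=N(J)$ and using \eqref{E:reg}, \eqref{E:ek} and \eqref{E:wk}, we obtain the estimate for the heights.

\smallskip
\emph{Step 3. The length of a regular gap.}
Fix $k$ and a cell $J^*\subset J$ of order $k^*$. Write $\ell=|J^*|$ and $q^*=q_{k^*}$. Remove a piece of length $\delta\ell$ from each end of $J^*$, and divide the remainder into equal intervals $I$ of length between $\xi\ell/2$ and $\xi\ell$. Since $L\le2\lambda/q^*$ on $J^*$, \eqref{E:sub} shows that $\nu(I)\ge c\xi/q^*$. It also shows that each end piece has $\nu$-measure at least $2d$, where $d=c\delta/q^*$.

Let $m\in T_k$ be regular, and let the midpoint $E$ of $U_m$ lie in $I$. We claim that
\begin{equation}\label{E:claim}
|U_m|=(1+O(\delta))\frac{\lambda|I|}{\pi^2|m|\,\nu(I)}.
\end{equation}
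We prove this by following $\Gamma(E,y)$ from the scale of $I$ down to the scale of the gap.

Let $y_0=L(E+i|I|)$. In \eqref{E:poisson}, the integral over $\R\setminus J^*$ is at most $2\delta^{-2}\gamma(E,\ell)$. Lemma~\ref{L:two} therefore gives
\[
\frac{c\xi}{q^*}\le y_0\le\frac{2\lambda+C\xi\delta^{-2}}{q^*}.
\]
With $\xi$ and $\lambda$ small we have $3y_0/\delta\le d$, and Lemma~\ref{L:flat} applies. Thus
\begin{equation}\label{E:top}
\Gamma(E,y_0)=(1+O(\delta))\pi\nu(I)/|I|.
\end{equation}

Consider a gap $U_{m'}$ on which $|N-N(E)|\le d$. It lies in $J^*$, and $\|(m'-m_0)\alpha\|\ge d$ for all $m_0\in S_{k^*}$. We can write $m'=m_0+iq^*$ with $m_0\in S_{k^*}$ and $|i|\le2|m'|/q^*$. Then $d\le|i|\eta_{k^*}$, so
\[
|m'|\ge c\delta q_{k^*+1}\ge c\delta\beta^2q_k.
\]
By Proposition~\ref{P:height}(2),
\begin{equation}\label{E:tau1}
L\le\tau_1:=\frac{C\lambda}{\delta\beta^2q_k}\qquad\text{where }|N-N(E)|\le d.
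\end{equation}

Next let $|m'|\le|m|/2$, allowing $m'=0$. Then $|m|\eta_k/2\le|m-m'|\eta_k\le3/4$, so
\[
\|(m-m')\alpha\|\ge\frac{\|q_k(m-m')\alpha\|}{q_k}\ge d':=\frac{|m|\eta_k}{6q_k}\ge\frac{\lambda^{1-\delta}}{12q_k}.
\]
Hence, with $n=n(m)$ and by \eqref{E:reg},
\begin{equation}\label{E:tau2}
L\le\frac{C\lambda}{|m|}\le\tau_2:=\frac{C\lambda^\delta}{q_{n+1}}\qquad\text{where }|N-N(E)|<d'.
\end{equation}

Put $y_1=\min(y_0,\delta d'/4)$ and $y_2=\min(y_1,\delta/(8q_{n+1}))$. For small $\lambda$ we have $\tau_1\le\delta y_1$ and $\tau_2\le\delta^2/(8q_{n+1})$. By \eqref{E:tau1}, Lemma~\ref{L:scale} applies to $y_1\le y_0$. By \eqref{E:tau2}, it applies to $y_2\le y_1$, unless $y_2=y_1$. So
\[
\Gamma(E,y_2)=(1+O(\delta))\Gamma(E,y_0).
\]
Moreover, $h_m\le\min(\tau_1,\tau_2)\le\delta y_2$, and \eqref{E:adj} holds on the two cells of order $n+1$ adjacent to $U_m$. Lemma~\ref{L:length}, with $40\delta$ in place of $\delta$, gives $|U_m|=(1+O(\delta))2h_m/\Gamma(E,y_2)$. With \eqref{E:reg} and \eqref{E:top}, this proves \eqref{E:claim}.

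\smallskip
\emph{Step 4. Summation.}
We have $\nu(I)\ge c\xi/(\beta q_{k^\circ})\ge1/(\delta q_{k^\circ})$, so \eqref{E:equi} applies to $N(I)$, with or without its endpoints. By \eqref{E:claim}, the regular gaps with labels in $T_k$ and midpoints in $I$ have total length
\[
\frac{2\lambda}{\pi^2}|I|\big(r_k+O(\delta\Delta_k+w_k)\big).
\]
By \eqref{E:cell}, the cells of order $k$ that meet the two end pieces of $J^*$ have total length at most $2\delta\ell+C\beta\ell\le C\delta\ell$. By Lemma~\ref{L:rough}, the gaps with labels in $T_k$ inside them have total length $O(\delta\lambda(1+\Delta_k)\ell)$. The same lemma shows that the cells $J^*\subset J$ have total length $(1-O(\lambda\Lambda))|J|=(1-O(\sqrt\lambda))|J|$. Including the irregular labels, we arrive at
\[
\sum_{m\in T_k,\ U_m\subset J}\frac{|U_m|}{|J|}=\frac{2\lambda}{\pi^2}\Big(\Delta_k+O\big(\delta(1+\Delta_k)+w_k+e_k\big)\Big).
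\]
Summing over $k$ and using \eqref{E:ek} and \eqref{E:wk} completes the proof.
\end{proof}

\section{The Hausdorff Dimension of the Spectrum}\label{S:dim}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
Let $k_0=1$, and let $k_{j+1}$ be the least index with $\Lambda_{k_{j+1}}-\Lambda_{k_j}\ge\lambda^{-1/2}$. Since $\Delta_k\le\log(1/\lambda)\le\lambda^{-1/2}$, Proposition~\ref{P:block} applies to each pair $k_j<k_{j+1}$. Write $Q_j=q_{k_j}$ and $\Lambda^j=\Lambda_{k_j}$. The increments of $\Lambda^j$ are bounded, so
\[
\limsup_{j\to\infty}\frac{\Lambda^j}{\log Q_j}=\kappa_\lambda.
\]
Put $\mu_\pm=(1\pm2\eps)2\lambda/\pi^2$. For small $\lambda$, the cells of order $k_{j+1}$ in a cell $J$ of order $k_j$ have total length between
\[
e^{-\mu_+(\Lambda^{j+1}-\Lambda^j)}|J|\qquad\text{and}\qquad e^{-\mu_-(\Lambda^{j+1}-\Lambda^j)}|J|.
\]
Below, $K$ denotes constants that may depend on $\lambda$ and $\alpha$.

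The $Q_j$ cells of order $k_j$ cover $\Sigma$, and their diameters tend to $0$ by \eqref{E:cell}. For $0<s<1$, H\"older's inequality gives
\[
\sum_J|J|^s\le KQ_j^{1-s}e^{-s\mu_-\Lambda^j}.
\]
If $1-s<s\mu_-\kappa_\lambda$, this tends to $0$ along a subsequence. Thus $\dim_H\Sigma\le1/(1+\mu_-\kappa_\lambda)$.

For the lower bound, define a probability measure $\mathfrak m$ on $\Sigma$ as follows. Give equal mass to the cells of order $k_0$. Then share the mass of each cell of order $k_j$ among its subcells of order $k_{j+1}$ in proportion to their lengths. A cell $J$ of order $k_j$ has $\mathfrak m(J)\le K|J|e^{\mu_+\Lambda^j}$.

Let $I$ be an interval with $1/Q_{j+1}<|I|\le1/Q_j$. By \eqref{E:cell}, the cells of order $k_{j+1}$ that meet $I$ have total length at most $C|I|$. Hence, for any $\kappa'>\kappa_\lambda$ and all large $j$,
\[
\mathfrak m(I)\le K|I|e^{\mu_+\Lambda^{j+1}}\le K|I|e^{\mu_+\Lambda^j}\le K|I|Q_j^{\mu_+\kappa'}\le K|I|^{1-\mu_+\kappa'}.
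\]
The mass distribution principle gives $\dim_H\Sigma\ge1-\mu_+\kappa_\lambda$. Since $\eps$ is arbitrary and $\kappa_\lambda\le1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dim}]
We have $\log q_n\ge cn$ for $n\ge2$, and
\[
0\le\log q_n-\Lambda_n\le\sum_{k=1}^n\log^+\big(\lambda(a_k+1)\big).
\]
For $\alpha$ of bounded type, the sum vanishes once $\lambda$ is small. For almost every $\alpha$, the ergodic theorem for the Gauss map shows that the sum divided by $n$ converges, and that the limit tends to $0$ with $\lambda$. In both cases $\underline\kappa_\lambda\to1$ and $\kappa_\lambda\to1$. This gives (1). Part (2) follows because $\kappa_\lambda\le1$, with equality for the golden mean.

For (3), take $\eps=1/\pi^2$ in the theorem, so that the dimension is $1$ exactly when $\kappa_\lambda=0$. Since $cn-C\le\Lambda_n\le n\log(1/\lambda)$, this means that $n^{-1}\log q_n\to\infty$. Finally, $\log q_n=\log(a_1\cdots a_n)+O(n)$.
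\end{proof}

\section{The Density of States Measure}\label{S:dos}

The function $L$ is the Green function of $\C\setminus\Sigma$, so $\Theta$ is a comb map in the sense of Akhiezer--Levin and Marchenko--Ostrovskii; see \cite{EY12}. That is, it maps the upper half-plane conformally onto
\[
\Pi=\{x+iy:0<x<\pi,\ y>0\}\setminus\bigcup_{m\ne0}\big(\pi\{m\alpha\}+i(0,h_m]\big),
\]
and it sends $U_m$ to the two sides of the $m$th slit. Let $F=\Theta^{-1}$. Since $\Re\Theta'=\partial_tL>0$, we have $|\arg F'|<\pi/2$.

For a cell $J$, put $\varphi(J)=\log(|J|/\nu(J))$. The next lemma is a local form of the classical link between an equilibrium measure and the critical values of its Green function, familiar from Widom sums and from the Manning--Przytycki formula.

\begin{lemma}\label{L:mean}
Let $J$ be a cell of order $k$, let $n>k$, and let $J'$ run over the cells of order $n$ in $J$. Then
\begin{equation}\label{E:mean}
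\sum_{J'}\frac{\nu(J')}{\nu(J)}\big(\varphi(J)-\varphi(J')\big)=\sum_{m\in S_n,\ U_m\subset J}\frac{h_m}{\nu(J)}+O(1).
\end{equation}
If $n=k+1$, then also $-C\le\varphi(J)-\varphi(J')\le Ca_{k+1}$.
\end{lemma}

\begin{proof}
Let $X_J=\pi N(J)$, and let $z_J$ be the point at height $1/q_k$ above the midpoint of $X_J$. The slits over the interior of $X_J$ have height at most $2\lambda/q_k$.

Start a Brownian motion at $z_J$. With probability at least $c$, it descends to $\R$ while staying over $X_J$. With probability at least $c$, it passes above these slits to the left of $X_J$ and then descends to $\R$; the same holds on the right. Stop the motion at $\partial\Pi$ and apply $F$. We see that $J$ and both components of $\R\setminus J$ have harmonic measure at least $c$ from $F(z_J)$. Thus
\begin{equation}\label{E:zJ}
\Im F(z_J)\asymp|J|.
\end{equation}

By Koebe's theorem, $|F'(z)|\asymp\Im F(z)/\dist(z,\partial\Pi)$. Combine this with Harnack's inequality for $\Im F$ along the segment $X_J+i/q_k$. For $x\in X_J$ we get
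\[
\log|F'(x+i/q_k)|=\varphi(J)+O\big(1+|\log(q_k\dist(x,\partial X_J))|\big).
\]
So the mean of $\log|F'|$ on that segment is $\varphi(J)+O(1)$. The same holds for each $J'$ at height $1/q_n$.

Now let $u(y)=\int_{X_J}\log|F'(x+iy)|\,dx$. Only finitely many slits reach height $1/q_n$. At their tips $\log|F'|$ has logarithmic singularities, so $u$ is continuous and piecewise smooth on $[1/q_n,1/q_k]$. We have $\partial_y\log|F'|=-\partial_x\arg F'$. Moreover, $\arg F'$ equals $-\pi/2$ on the left side of a slit and $\pi/2$ on the right side. The two ends of $X_J$ contribute at most $\pi$ in total, so
\[
u'(y)=\pi\,\#\{m:U_m\subset J,\ h_m>y\}+O(1).
\]
Integrating,
\[
u(1/q_k)-u(1/q_n)=\pi\sum_{U_m\subset J}(h_m-1/q_n)^++O(1/q_k).
\]
Labels outside $S_n$ contribute nothing, by Proposition~\ref{P:height}(1), and only $O(q_n/q_k)$ labels in $S_n$ have $U_m\subset J$. Dividing by $\pi\nu(J)$ gives \eqref{E:mean}.

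Let $n=k+1$. The lower bound for $\varphi(J)-\varphi(J')$ is \eqref{E:cell}. For the upper bound, join $z_{J'}$ to $z_J$ by a vertical segment followed by a horizontal one. This path has length at most $C/q_k$, and its distance from $\partial\Pi$ is at least $c/q_{k+1}$. Harnack's inequality and \eqref{E:zJ} give $\log(|J|/|J'|)\le Cq_{k+1}/q_k\le Ca_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dos}]
For $E\in\Sigma$, let $J_k(E)$ be the cell of order $k$ containing $E$, and put $f_k(E)=\varphi(J_k(E))-\varphi(J_{k+1}(E))$. Lemmas~\ref{L:mean} and~\ref{L:rough} give $-C\le f_k\le Ca_{k+1}$ and $\int f_k\,d\nu\le C$. Hence $\int f_k^2\,d\nu\le Ca_{k+1}$.

Keep only every $\lceil\lambda^{-3/2}\rceil$th term of the sequence $(k_j)$ from Section~\ref{S:dim}, and reuse the notation $k_j$, $Q_j$, $\Lambda^j$. Now $\Lambda^{j+1}-\Lambda^j\asymp\lambda^{-2}$ and $k_{j+1}-k_j\le C\lambda^{-2}$. The upper and lower limits of $\Lambda^j/\log Q_j$ are $\kappa_\lambda$ and $\underline\kappa_\lambda$. Let
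\[
G_j=\sum_{k_j\le k<k_{j+1}}f_k.
\]
The estimate for the heights in Proposition~\ref{P:block} is additive over cells and over consecutive ranges of orders. The term $O(1)$ in \eqref{E:mean} is small compared with $\lambda\cdot\lambda^{-2}$. So, for small $\lambda$, the conditional expectation of $G_j$ given $J_{k_j}$ lies between the two numbers
\[
(1\pm2\eps)\frac\lambda\pi(\Lambda^{j+1}-\Lambda^j).
\]
The hypothesis on $\alpha$ implies $\sum_jj^{-2}\int G_j^2\,d\nu<\infty$. By the strong law of large numbers for martingale differences, $\sum_{i<j}G_i$ differs from the sum of the conditional expectations by $o(j)$ almost everywhere. Therefore, for $\nu$-almost every $E$ and all large $j$,
\begin{equation}\label{E:ae}
t_j^+\le|J_{k_j}(E)|\le t_j^-,\qquad t_j^\pm=Q_j^{-1}\exp\big(-(1\pm3\eps)\lambda\Lambda^j/\pi\big).
\end{equation}

The upper bound in \eqref{E:ae} gives $\nu([E-t_j^-,E+t_j^-])\ge1/(2Q_j)$. For the opposite estimate, let $\Omega$ be the set where \eqref{E:ae} holds for all $j\ge j_0$. For these $j$, an interval of radius $t_j^+$ meets at most four cells of order $k_j$ that intersect $\Omega$. The density theorem for $\nu$ then shows that $\nu([E-t_j^+,E+t_j^+])\le9/Q_j$ for almost every $E\in\Omega$ and all large $j$. As $j_0$ is arbitrary, this holds for almost every $E$.

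Since $a_k=o(k^2)$, we have $\log Q_{j+1}/\log Q_j\to1$ and $\log t_{j+1}^\pm/\log t_j^\pm\to1$. The local dimensions can thus be computed along either sequence of radii, and
\[
\frac1{1+(1+3\eps)\lambda\kappa_\lambda/\pi}\le\underline d(E)\le\frac1{1+(1-3\eps)\lambda\kappa_\lambda/\pi}.
\]
The same bounds hold for $\overline d(E)$ with $\underline\kappa_\lambda$ in place of $\kappa_\lambda$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dos}]
The set where $a_k>t$ has measure $O(1/t)$, so
\[
\int_0^1\min(a_k/k^2,1)\,d\alpha=O\big(k^{-2}\log(k+1)\big).
\]
Hence $\sum a_k/k^2<\infty$ for almost every $\alpha$, and this is clear for $\alpha$ of bounded type. In both cases $\underline\kappa_\lambda$ and $\kappa_\lambda$ tend to $1$, as shown in the proof of Corollary~\ref{C:dim}. Apply Theorems~\ref{T:dim} and~\ref{T:dos}.
\end{proof}

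\begin{thebibliography}{BIST89}

\bibitem[BBG92]{BBG92} J. Bellissard, A. Bovier, J.-M. Ghez, Gap labelling theorems for one dimensional discrete Schr\"odinger operators, \emph{Rev. Math. Phys.} 4 (1992), 1--37.

\bibitem[BBL24]{BBL24} R. Band, S. Beckus, R. Loewy, The dry ten Martini problem for Sturmian Hamiltonians, arXiv:2402.16703.

\bibitem[BIST89]{BIST89} J. Bellissard, B. Iochum, E. Scoppola, D. Testard, Spectral properties of one dimensional quasi-crystals, \emph{Comm. Math. Phys.} 125 (1989), 527--543.

\bibitem[Cal09]{Cal09} D. Calegari, \emph{scl}, MSJ Memoirs 20, Math. Soc. Japan, 2009.

\bibitem[CQ25]{CQ25} J. Cao, Y. Qu, Almost sure dimensional properties for the spectrum and the density of states of Sturmian Hamiltonians, \emph{Adv. Math.} 478 (2025), 110387.

\bibitem[DF22]{DF22} D. Damanik, J. Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators I. General Theory}, Amer. Math. Soc., 2022.

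\bibitem[DG11]{DG11} D. Damanik, A. Gorodetski, Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian, \emph{Comm. Math. Phys.} 305 (2011), 221--277.

\bibitem[DG12]{DG12} D. Damanik, A. Gorodetski, The density of states measure of the weakly coupled Fibonacci Hamiltonian, \emph{Geom. Funct. Anal.} 22 (2012), 976--989.

\bibitem[DGY16]{DGY16} D. Damanik, A. Gorodetski, W. Yessen, The Fibonacci Hamiltonian, \emph{Invent. Math.} 206 (2016), 629--692.

\bibitem[DL99]{DL99} D. Damanik, D. Lenz, Uniform spectral properties of one-dimensional quasicrystals, II. The Lyapunov exponent, \emph{Lett. Math. Phys.} 50 (1999), 245--257.

\bibitem[EY12]{EY12} A. Eremenko, P. Yuditskii, Comb functions, \emph{Contemp. Math.} 578 (2012), 99--118.

\bibitem[Fog02]{Fog02} N. Pytheas Fogg, \emph{Substitutions in Dynamics, Arithmetics and Combinatorics}, Lecture Notes in Math. 1794, Springer, 2002.

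\bibitem[Gir14]{Gir14} A. Girand, Dynamical Green functions and discrete Schr\"odinger operators with potentials generated by primitive invertible substitution, \emph{Nonlinearity} 27 (2014).

\bibitem[JZ22]{JZ22} S. Jitomirskaya, S. Zhang, Quantitative continuity of singular continuous spectral measures and arithmetic criteria for quasiperiodic Schr\"odinger operators, \emph{J. Eur. Math. Soc.} 24 (2022); arXiv:1510.07086.

\bibitem[LQW14]{LQW14} Q.-H. Liu, Y.-H. Qu, Z.-Y. Wen, The fractal dimensions of the spectrum of Sturm Hamiltonian, \emph{Adv. Math.} 257 (2014), 285--336.

\bibitem[Lun24]{Lun24} A. Luna, On the spectrum of Sturmian Hamiltonians of bounded type in a small coupling regime, arXiv:2408.01637.

\bibitem[LW04]{LW04} Q.-H. Liu, Z.-Y. Wen, Hausdorff dimension of spectrum of one-dimensional Schr\"odinger operator with Sturmian potentials, \emph{Potential Anal.} 20 (2004), 33--59.

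\bibitem[Mei14]{Mei14} M. Mei, Spectra of discrete Schr\"odinger operators with primitive invertible substitution potentials, \emph{J. Math. Phys.} 55 (2014), 082701.

\bibitem[RP98]{RP98} A. R\"udinger, F. Pi\'echon, On the multifractal spectrum of the Fibonacci chain, \emph{J. Phys. A} 31 (1998), 155--164.

\bibitem[SM89]{SM89} C. Sire, R. Mosseri, Spectrum of 1D quasicrystals near the periodic chain, \emph{J. Phys. France} 50 (1989), 3447--3461.

\end{thebibliography}
\end{document}
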